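\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\Lp}{L_{\p}}
\newcommand{\Lpq}{L_{\p}(\ell_{\q})}
\newcommand{\F}{F^{s(\cdot)}_{\p,\q}}
\newcommand{\B}{B^{s(\cdot)}_{\p,\q}}
\newcommand{\fs}{f^{s(\cdot)}_{\p,\q}}
\newcommand{\Plog}{\mathcal{P}^{\log}(\rn)}
\newcommand{\Cloc}{C^{\log}_{loc}(\rn)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nm}[2]{\bigl\|#1\mid #2\bigr\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
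\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{Triebel-Lizorkin spaces with variable exponents\\ need no regularity of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of the Triebel-Lizorkin spaces $\F(\rn)$ has been developed for bounded, globally log-H\"older continuous exponents $p$ and $q$. We show that no regularity of $q$ is needed. Let $1/p$ and $s$ satisfy the usual log-H\"older conditions and let $q:\rn\to(0,\infty]$ be any measurable function. Then $\F(\rn)$ is independent of the resolution of unity if and only if
\[
\esssup_{x\in\rn}\,(2+p(x))^{1/q(x)}<\infty .
\]
For bounded $p$ this says only that $q$ is bounded away from zero. In particular, we solve a problem of Gon\c{c}alves, Kempka and Vyb\'iral. Peetre's maximal inequality, the $\varphi$-transform characterization and the boundedness of almost diagonal matrices hold in the same generality.

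The convolution inequality of Diening, H\"ast\"o and Roudenko, on which the existing theory rests, fails for such exponents. We characterize its validity for all $1<p<\infty$ by a Carleson condition on $1/q$. For this inequality, and for the Besov spaces $\B(\rn)$, the optimal modulus of continuity of $1/q$ is $1/\log\log(1/t)$.
\end{abstract}

\section{Introduction}

Harmonic analysis in the variable Lebesgue spaces $\Lp(\rn)$ requires some regularity of the exponent. The standard assumption is global log-H\"older continuity of $1/p$. It makes the maximal operator bounded when $p^->1$, and no weaker modulus of continuity does so; see \cite{DHHMS} and the monograph \cite{DHHR}.

Diening, H\"ast\"o and Roudenko \cite{DHR} combined variable integrability and variable smoothness in the scale $\F(\rn)$, and Almeida and H\"ast\"o \cite{AH} introduced the corresponding Besov spaces. The third index has to vary as well, because $p$ takes its place in trace theorems \cite{DHR} and in the Franke-Jawerth embeddings \cite{GKV}. This index causes the main difficulty, since the Fefferman-Stein inequality is false in $\Lpq$ for non-constant $q$. The substitute found in \cite[Theorem 3.2]{DHR} uses the kernels $\eta_{j,m}(x)=2^{jn}(1+2^j|x|)^{-m}$.

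\begin{theorem}[\cite{DHR}]
Let $p,q$ be globally log-H\"older continuous with $1<p^-\le p^+<\infty$ and $1<q^-\le q^+<\infty$, and let $m>n$. Then
\begin{equation}\label{eq:DHR}
\nm{(\eta_{j,m}*f_j)_{j\in\nat_0}}{\Lpq}\lesssim\nm{(f_j)_{j\in\nat_0}}{\Lpq}.
\end{equation}
\end{theorem}

The subsequent theory is built on \eqref{eq:DHR} and inherits its hypotheses, see \cite{Kem,KV,AC,CK}. This applies already to the most basic fact, that $\F(\rn)$ does not depend on the resolution of unity in its definition. The most general result known to us is due to Almeida and Caetano \cite[Corollary 3.2]{AC}. It requires $p$ and $q$ to be bounded and globally log-H\"older continuous, and it is still the result used in current work such as \cite{BXZ}. Gon\c{c}alves, Kempka and Vyb\'iral \cite[Section 6, Problem 2]{GKV} asked whether variable $q$ with $q^+=\infty$ can be admitted, and they regarded $p^+<\infty$ as a natural restriction.

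Our aim is to determine all admissible $q$. The notation is explained in Section \ref{sec:not}.

\begin{theorem}\label{thm:main}
Let $p\in\Plog$, $s\in\Cloc$, and let $q:\rn\to(0,\infty]$ be measurable. Then $\F(\rn)$ is independent of the resolution of unity if and only if
\begin{equation}\label{eq:comp}
\esssup_{x\in\rn}\,(2+p(x))^{1/q(x)}<\infty,
\end{equation}
where $\infty^0=1$. If $p^+<\infty$, this condition is equivalent to $q^->0$.
\end{theorem}

For bounded $p$ one may thus take $q=1$ on an arbitrary measurable set and $q=\infty$ on its complement. These spaces are new, since the space determines $q$ almost everywhere (Theorem \ref{thm:distinct}). The exponent $p$ may also be unbounded or infinite, as long as $q\gtrsim\log(2+p)$.

Theorem \ref{thm:main} cannot be obtained by weakening the hypotheses of \eqref{eq:DHR}, and it has no analogue for Besov spaces. We show that \eqref{eq:DHR} holds for all $1<p<\infty$ exactly when $1/q$ satisfies a Carleson condition (Theorem \ref{thm:carl}). We also show that the optimal modulus of continuity of $1/q$ is $1/\log\log(1/t)$, both for \eqref{eq:DHR} and for Besov spaces (Theorem \ref{thm:besov}).

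The proof of Theorem \ref{thm:main} never compares the values of $q$ at two points. A band-limited function can be controlled by a dyadic step function, and a sequence of step functions is an adapted process. By L\'evy's conditional Borel-Cantelli lemma, the number of adapted events that occur is comparable, path by path, to the sum of their conditional probabilities. We apply a quantitative form of this principle to all level sets at once. This gives a pointwise estimate for all $\ell_q$-norms simultaneously, with a remainder controlled by the $\ell_\infty$-norm alone.

Section \ref{sec:not} contains the definitions, and Section \ref{sec:adapted} the pointwise estimate. In Section \ref{sec:F} we prove Theorem \ref{thm:main} and establish the basic tools for the new spaces. Sections \ref{sec:conv} and \ref{sec:B} treat \eqref{eq:DHR} and Besov spaces. We end with 2-microlocal spaces and some open problems.

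\section{Notation and definitions}\label{sec:not}

We write $A\lesssim B$ if $A\le cB$ with $c$ independent of the functions and indices involved, and $A\sim B$ if $A\lesssim B\lesssim A$. The mean value of $f$ over $Q$ is $\av{f}_Q$, and $\M$ is the Hardy-Littlewood maximal operator. Peetre's maximal operators are
\[
\M_{j,a}f(x)=\sup_{y\in\rn}\frac{|f(y)|}{(1+2^j|x-y|)^a}.
\]

An exponent is a measurable function $p:\rn\to(0,\infty]$. Its essential infimum and supremum are $p^-$ and $p^+$, and $p'$ is the conjugate exponent if $p\ge1$. Following \cite{DHHR}, we put $t^\infty=0$ for $t\le1$, $t^\infty=\infty$ for $t>1$, and
\[
\nm{f}{\Lp}=\inf\Big\{\lambda>0:\int_\rn|f(x)/\lambda|^{p(x)}dx\le1\Big\}.
\]
Then $\nm{f}{\Lp}\le1$ if and only if $\int|f|^{p(x)}dx\le1$. Throughout the paper,
\[
u=1/q .
\]
The mixed spaces are given by
\begin{align*}
\nm{(f_j)}{\Lpq}&=\Big\|\,\nm{(f_j(\cdot))_{j\in\nat_0}}{\ell_{\q}}\ \Big|\ \Lp\Big\|,\\
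\nm{(f_j)}{\ell_\q(\Lp)}&=\inf\Big\{\mu>0:\sum_{j=0}^\infty\inf\big\{\lambda>0:\nm{\lambda^{-u}f_j/\mu}{\Lp}\le1\big\}\le1\Big\}.
\end{align*}
The first expression has the Fatou property and is a norm if $p,q\ge1$. Its $r$-th power equals $\nm{(|f_j|^r)}{L_{\p/r}(\ell_{\q/r})}$.

\begin{definition}
A function $g:\rn\to\mathbb R$ belongs to $\Cloc$ if
\[
|g(x)-g(y)|\le \frac{c_{\log}(g)}{\log(e+1/|x-y|)},\qquad x\neq y.
\]
We write $p\in\Plog$ if $1/p\in\Cloc$ and $|1/p(x)-c_\infty|\lesssim1/\log(e+|x|)$ for some $c_\infty\in\mathbb R$. The pair $(p,q)$ is called compatible if $p\in\Plog$ and \eqref{eq:comp} holds.
\end{definition}

If $p\in\Plog$ and $1<p^-\le p^+\le\infty$, then $\M$ is bounded on $\Lp$ by \cite{DHHMS}. If $(p,q)$ is compatible, then $q^->0$, $q=\infty$ almost everywhere on $\{p=\infty\}$, and $(p/r,q/r)$ is compatible for every $r>0$.

For $s\in\Cloc$ we put $w_j=2^{js(\cdot)}$, $\alpha=c_{\log}(s)$, $\alpha_1=s^-$ and $\alpha_2=s^+$. Then
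\begin{gather}
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha,\label{eq:W1}\\
2^{\alpha_1}w_j\le w_{j+1}\le2^{\alpha_2}w_j;\label{eq:W2}
\end{gather}
for the first estimate see \cite[Lemma 19]{KV}.

A resolution of unity is generated by a Schwartz function $\varphi_0$ that equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. We put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{-j+1}\cdot)$ for $j\ge1$, and $\Delta_jf=(\varphi_j\widehat f)^\vee$. Objects belonging to a second resolution carry a tilde.

\begin{definition}\label{def:spaces}
For exponents $p,q$ and $s\in\Cloc$, the spaces $\F(\rn)$ and $\B(\rn)$ consist of all $f\in\mathcal S'(\rn)$ for which, respectively,
\[
\nm{(w_j\Delta_jf)}{\Lpq}\qquad\text{or}\qquad\nm{(w_j\Delta_jf)}{\ell_\q(\Lp)}
\]
is finite. A space is independent of the resolution of unity if any two resolutions give equivalent expressions on $\mathcal S'(\rn)$.
\end{definition}

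For $j\in\nat_0$ and $h\in\rn$, let $\D_j^h$ consist of the cubes $h+2^{-j}(k+[0,1)^n)$, $k\in\mathbb Z^n$, and let $\D^h=\bigcup_{j\ge0}\D^h_j$. We write $E_j^hf=\sum_{Q\in\D_j^h}\av f_Q\chi_Q$ and omit $h$ when $h=0$. The centre of $Q$ is $c_Q$. A function is measurable with respect to a partition if it is constant on each of its cubes.

Non-negative numbers $(\delta_Q)_{Q\in\D^h}$ form a \emph{Carleson sequence} with constant $N$ if $\sum_{P\subset Q}\delta_P|P|\le N|Q|$ for all $Q\in\D^h$. The Carleson constant of a family of cubes is the least such $N$ for its indicator sequence. For $\nu\in\nat$ and measurable $G\ge0$ one has the classical estimates
\begin{equation}\label{eq:carl}
\int_Q\Big(\sum_{P\subset Q}\delta_P\chi_P\Big)^\nu dx\le\nu!\,N^\nu|Q|,\qquad
\sum_Q\delta_Q|Q|\inf_QG\le N\int_\rn G\,dx.
\end{equation}
For the first, expand the power, order the cubes by inclusion and sum over the smallest cube first. For the second, apply the Carleson condition to the maximal cubes contained in $\{G>t\}$ and integrate in $t$.

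\section{Adapted sequences - a pointwise decomposition}\label{sec:adapted}

Let $\G_i=\D^h_{k_i}$ with $0\le k_0<k_1<\dots$, and write $\E_i=E^h_{k_i}$. Unless stated otherwise, the indices $i,l$ run through a finite set $\{0,\dots,I\}$.

We begin with a form of the conditional Borel-Cantelli lemma. The exponential supermartingale in its proof is a classical device, see Freedman \cite{Fre}.

\begin{lemma}\label{lem:BC}
Let $X_i$ be $\G_{i+1}$-measurable with values in $\{0,1\}$, and let $\pi_i=\E_iX_i$. There are $\G_i$-measurable functions $z_i$ with $0\le z_i\le\pi_i$ such that, everywhere,
\[
\sum_i(\pi_i-z_i)\le2\sum_iX_i\qquad\text{and}\qquad \E_i\sum_{l\ge i}z_l\le18\,\E_i\max_lX_l .
\]
\end{lemma}

\begin{proof}
Define recursively
\[
V_0=0,\qquad z_i=(\pi_i-V_i)_+,\qquad V_{i+1}=V_i-(\pi_i-z_i)+2X_i .
\]
Then $V_i$ is $\G_i$-measurable. It is non-negative because $\pi_i-z_i=\min(\pi_i,V_i)$. The first assertion says that $V_{I+1}\ge0$.

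Since $V_{l+1}\ge V_l-\pi_l+2X_l$ and $0\le\pi_l\le1$,
\begin{align*}
\E_le^{-V_{l+1}/2}&\le e^{-V_l/2}e^{\pi_l/2}\big(1-(1-e^{-1})\pi_l\big)\\
&\le e^{-V_l/2}e^{-\pi_l/8}\le e^{-V_l/2}(1-\pi_l/10).
\end{align*}
Telescoping gives $\E_i\sum_{l\ge i}\pi_le^{-V_l/2}\le10$. As $z_l$ vanishes where $V_l\ge1$, we obtain
\begin{equation}\label{eq:17}
\E_i\sum_{l\ge i}z_l\le10\sqrt e\le17\qquad\text{for every }i.
\end{equation}
Now fix $i$. For $l\ge i$ put $Y_l=\prod_{i\le k<l}(1-X_k)$. This function is $\G_l$-measurable, and $1=Y_l+\sum_{i\le k<l}Y_kX_k$. Hence
\[
\sum_{l\ge i}z_l\le\sum_{l\ge i}Y_l\pi_l+\sum_{k\ge i}Y_kX_k\sum_{l>k}z_l .
\]
We apply $\E_i$. In the first sum we use $Y_l\pi_l=\E_l(Y_lX_l)$. In the second we first apply $\E_{k+1}$ and use \eqref{eq:17}. The result is at most $18\,\E_i\sum_{k\ge i}Y_kX_k$, and $\sum_{k\ge i}Y_kX_k\le\max_lX_l$.
\end{proof}

For constant exponents, norm estimates for $(\E_ia_i)$ go back to Stein \cite{Ste} and, for adapted sequences, to L\'epingle \cite{Lep}. The point of the next theorem is that \eqref{eq:b} holds at every point, with functions $b_i$ that do not depend on the exponent.

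\begin{theorem}\label{thm:dec}
Let $a_i\ge0$ be $\G_{i+1}$-measurable and let $A=\max_ia_i$. There are $\G_i$-measurable functions $b_i,\rho_i\ge0$ with $\E_ia_i\le b_i+\rho_i$ such that
\begin{gather}
\nm{(b_i(x))}{\ell_r}\le4\nm{(a_i(x))}{\ell_r}\quad\text{for all }x\in\rn\text{ and }1\le r\le\infty,\label{eq:b}\\
\E_i\sum_{l\ge i}\rho_l\le72\,\E_iA\quad\text{for all }i.\label{eq:rho}
\end{gather}
\end{theorem}

\begin{proof}
For each $k\in\mathbb Z$, apply Lemma \ref{lem:BC} to $X_{i,k}=\chi_{\{2^k<a_i\le2^{k+1}\}}$. With the resulting functions $\pi_{i,k}$ and $z_{i,k}$, put
\[
b_i=\sum_k2^{k+1}(\pi_{i,k}-z_{i,k}),\qquad\rho_i=\sum_k2^{k+1}z_{i,k}.
\]
Clearly $\E_ia_i\le b_i+\rho_i$. We have $\sum_k\pi_{i,k}\le1$, so for $1\le r<\infty$ Jensen's inequality gives
\[
\sum_ib_i^r\le\sum_k2^{(k+1)r}\sum_i(\pi_{i,k}-z_{i,k})\le2\sum_i\sum_k2^{(k+1)r}X_{i,k}\le2^{r+1}\sum_ia_i^r .
\]
This proves \eqref{eq:b}, the case $r=\infty$ following in the limit. Finally,
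\[
\E_i\sum_{l\ge i}\rho_l\le18\,\E_i\sum_k2^{k+1}\chi_{\{A>2^k\}}\le72\,\E_iA.\qedhere
\]
\end{proof}

For constant $p$, Garsia's lemma \cite{Gar} shows that \eqref{eq:rho} implies $\nm{\sum_i\rho_i}{L_p}\lesssim p\,\nm{A}{L_p}$. We need a version in which the factor $p$ is variable. It is the source of condition \eqref{eq:comp}.

\begin{lemma}\label{lem:garsia}
Let $p\in\Plog$ with $p^->1$, and let $0\le A\in\Lp$. Suppose that the numbers $\rho_Q\ge0$, $Q\in\D^h$, satisfy
\begin{equation}\label{eq:pack}
\sum_{P\subset Q}\rho_P|P|\le\int_QA\,dx,\qquad Q\in\D^h.
\end{equation}
Then $R=\sum_Q\rho_Q\chi_Q$ satisfies $\nm{\chi_{\{p<\infty\}}R/p}{\Lp}\lesssim\nm{A}{\Lp}$.
\end{lemma}

\begin{proof}
For $Q\in\D^h$ put $T_Q=(e+|c_Q|)/|Q|$. The two log-H\"older conditions give $|1/p(x)-1/p(y)|\log T_Q\lesssim1$ for $x,y\in Q$. Hence there is a constant $K$ with
\begin{equation}\label{eq:K}
\tau^{1/p(y)}<K\tau^{1/p(x)}\qquad\text{for }x,y\in Q\text{ and }T_Q^{-2n-2}\le\tau\le T_Q.
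\end{equation}
Let $M=\sup_jE^h_jA\lesssim\M A$. By homogeneity we may assume that $\nm{KM}{\Lp}=1$. It then suffices to bound the norm in question by a constant.

\emph{Step 1.} For $k\in\mathbb Z$, let $\mathcal Q_k$ be the family of maximal cubes with $\av A_Q>2^k$. Their union is $\Omega_k=\{M>2^k\}$. Put
\[
\mathcal F_k=\Big\{Q:2^k<\max_{P\supset Q}\av A_P\le2^{k+1}\Big\},\qquad Y_k=2^{-k-1}\sum_{Q\in\mathcal F_k}\rho_Q\chi_Q .
\]
Then $Y_k$ vanishes outside $\Omega_k$, and $R=\sum_k2^{k+1}Y_k$. Applying \eqref{eq:pack} to the maximal cubes of $\mathcal F_k$ inside a given cube, we see that the coefficients of $Y_k$ form a Carleson sequence with constant $1$. By \eqref{eq:carl},
\begin{equation}\label{eq:exp}
\int_Qe^{Y_k/2}dx\le2|Q|,\qquad Q\in\mathcal Q_k.
\end{equation}
On $\{p<\infty\}$ put $H=\sup_k2^ke^{Y_k/(2p)}\chi_{\Omega_k}$. Since $Y_k/p\le4e^{Y_k/(4p)}$, on this set we have
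\[
R/p\le8\sum_{k:\,2^k<M}2^{k/2}H^{1/2}\lesssim(MH)^{1/2}\le M+H .
\]
It remains to prove that $\int_{\{p<\infty\}}H^{p(x)}dx\lesssim1$.

\emph{Step 2.} Let $Q\in\mathcal Q_k$ and $x\in Q$ with $p(x)<\infty$. We claim that
\begin{equation}\label{eq:claim}
2^{kp(x)}\le\frac1{|Q|}\int_Q(K2^k)^{p(y)}dy+\chi_{\{k<0\}}\,2^{k/2}(e+|c_Q|)^{-n-1}.
\end{equation}
If $2^{kp(x)}<T_Q^{-2n-2}$, then $k<0$ and $2^{kp(x)}\le2^{k/2}T_Q^{-n-1}$, which suffices. Otherwise we apply \eqref{eq:K} with $\tau=\min(2^{kp(x)},T_Q)$. It gives $K2^k>\tau^{1/p(y)}$, and so $(K2^k)^{p(y)}\ge\tau$, for all $y\in Q$. As $M>2^k$ on $Q$,
\[
\tau|Q|\le\int_Q(K2^k)^{p(y)}dy\le1 .
\]
Thus $\tau<T_Q$. This means that $\tau=2^{kp(x)}$, and \eqref{eq:claim} follows.

Combining \eqref{eq:exp} and \eqref{eq:claim}, we get
\begin{align*}
\int_{\{p<\infty\}}H^{p(x)}dx&\le\sum_k\sum_{Q\in\mathcal Q_k}\int_{Q\cap\{p<\infty\}}2^{kp(x)}e^{Y_k/2}dx\\
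&\lesssim\sum_k\int_{\Omega_k}(K2^k)^{p(y)}dy+\sum_{k<0}2^{k/2}\int_\rn\frac{dy}{(e+|y|)^{n+1}}\\
&\lesssim\int_\rn(KM)^{p(y)}dy+1\le2.\qedhere
\end{align*}
\end{proof}

\section{Triebel-Lizorkin spaces - measurable exponent $q$}\label{sec:F}

We first treat sequences of step functions and then pass to the function spaces.

\subsection{Step functions}

\begin{theorem}\label{thm:step}
Let $(p,q)$ be compatible with $p^->1$ and $q^-\ge1$, and let $m>n$. If $l\in\nat_0$ and each $g_j\ge0$ is $\D_{j+l}$-measurable, then
\[
\nm{(\eta_{j,m}*g_j)}{\Lpq}\lesssim(1+l)\nm{(g_j)}{\Lpq}.
\]
\end{theorem}

\begin{proof}
By the Fatou property it suffices to consider finite sequences.

\emph{Step 1.} In the situation of Theorem \ref{thm:dec} we show that, uniformly in the partitions,
\begin{equation}\label{eq:adapted}
\nm{(\E_ia_i)}{\Lpq}\lesssim\nm{(a_i)}{\Lpq}.
\end{equation}
Put $c_i=\min(\rho_i,\E_ia_i)$ and $R=\sum_i\rho_i$. Then $\E_ia_i\le b_i+c_i$. The sequence $(b_i)$ is estimated by \eqref{eq:b} with $r=q(x)$. Moreover, $\max_ic_i\lesssim\M A$ and $\sum_ic_i\le R$. Almost everywhere on $\{p<\infty\}$, condition \eqref{eq:comp} therefore gives
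\[
\nm{(c_i)}{\ell_\q}\lesssim(\M A)^{1-u}R^u=p^u(\M A)^{1-u}(R/p)^u\lesssim\M A+R/p .
\]
Almost everywhere on $\{p=\infty\}$ we have $q=\infty$, so the left-hand side is $\lesssim\M A$.

Let $\rho_Q$ be the value of $\rho_i/72$ on $Q\in\G_i$, and let $\rho_Q=0$ for the other cubes. By \eqref{eq:rho}, condition \eqref{eq:pack} holds for $Q\in\G_i$. It follows for all other cubes by subdivision. Lemma \ref{lem:garsia} and the inequality $A\le\nm{(a_i)}{\ell_\q}$ now yield \eqref{eq:adapted}.

\emph{Step 2.} Let $S_{j,d}g(x)$ be the mean value of $g$ over $x+[-2^{d-j},2^{d-j}]^n$. Then
\[
\eta_{j,m}*g_j\lesssim\sum_{d=0}^\infty2^{-d(m-n)}S_{j,d}g_j,
\]
so it is enough to prove
\begin{equation}\label{eq:Sd}
\nm{(S_{j,d}g_j)_j}{\Lpq}\lesssim D\nm{(g_j)}{\Lpq},\qquad D=d+l+5 .
\end{equation}
Each term with $j<d+4$ is $\lesssim\M(\sup_ig_i)$, and there are fewer than $D$ of them.

For $j\ge d+4$ we use the one-third trick. Let $h\in\{0,1/3\}^n$. In every cube of $\D_{j+l}$ choose one cube of $\D^h_{j+l+1}$. Let $g_j^h$ equal $g_j$ on the chosen cubes and $0$ elsewhere. Put $k=j-d-4$. The cubes of $\D_{j+l}$ that meet $x+[-2^{d-j},2^{d-j}]^n$ lie in a closed cube of side $2^{-k}/4$ centred at $x$. The sets $2^{-k}\mathbb Z$ and $1/3+2^{-k}\mathbb Z$ have distance $2^{-k}/3$, so this closed cube lies in a cube of $\D_k^h$ for some $h$. Consequently,
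\[
S_{j,d}g_j\lesssim\sum_{h\in\{0,1/3\}^n}E^h_kg_j^h .
\]
Here $g_j^h\le g_j$, and $g_j^h$ is $\D^h_{k+D}$-measurable. Hence \eqref{eq:adapted} applies to each of the $D$ residue classes of $j$ modulo $D$. This proves \eqref{eq:Sd}.
\end{proof}

\begin{corollary}\label{cor:step}
Let $(p,q)$ be compatible, let $a>n/\min(p^-,q^-)$, and fix $l\in\nat_0$. If each $g_j$ is $\D_{j+l}$-measurable, then
\[
\nm{(\M_{j,a}g_j)}{\Lpq}\lesssim\nm{(g_j)}{\Lpq}.
\]
\end{corollary}

\begin{proof}
Choose $n/a<r<\min(p^-,q^-)$. Then $(\M_{j,a}g_j)^r\lesssim2^{ln}\eta_{j,ar}*|g_j|^r$, and Theorem \ref{thm:step} applies to the pair $(p/r,q/r)$.
\end{proof}

\subsection{Sufficiency}

We now prove Peetre's inequality \cite{Pee}, in the same range of $a$ as is known for bounded log-H\"older exponents \cite[Theorem 3.1]{AC}. The idea of replacing a band-limited function by its infima over small cubes is taken from Frazier and Jawerth \cite{FJ}.

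\begin{theorem}\label{thm:peetre}
Let $(p,q)$ be compatible, let $(w_j)$ be any positive weights satisfying \eqref{eq:W1}, and let $a>\alpha+n/\min(p^-,q^-)$. If $f_j\in\mathcal S'(\rn)$ and $\supp\widehat{f_j}\subset\{|\xi|\le2^{j+1}\}$, then
\[
\nm{(w_j\M_{j,a}f_j)}{\Lpq}\lesssim\nm{(w_jf_j)}{\Lpq}.
\]
\end{theorem}

\begin{proof}
Assume that the right-hand side is finite, and put
\[
g_{j,l}=\sum_{Q\in\D_{j+l}}\inf_Q|f_j|\,\chi_Q\le|f_j|.
\]
We claim that for every $b>0$ there is $l=l(b,n)$ such that
\begin{equation}\label{eq:inf}
\M_{j,b}f_j\le4\M_{j,b}g_{j,l}\qquad\text{whenever $\M_{j,b}f_j$ is finite.}
\end{equation}
Given $x$, choose $y$ with $\M_{j,b}f_j(x)\le2|f_j(y)|(1+2^j|x-y|)^{-b}$. Then
\[
\M_{j,b}f_j(y)\le(1+2^j|x-y|)^b\M_{j,b}f_j(x)\le2|f_j(y)|.
\]
The function $f_j$ is reproduced by convolution with a dilate of a fixed Schwartz function. Hence $|\nabla f_j(z)|\le c_b2^j\M_{j,b}f_j(y)\le2c_b2^j|f_j(y)|$ for $|z-y|\le2^{-j}$. If $l$ is large, it follows that $|f_j|\ge|f_j(y)|/2$ on the cube of $\D_{j+l}$ containing $y$. This proves \eqref{eq:inf}.

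Next we check that $\M_{j,a}f_j$ is finite; in this paragraph the constants may depend on $j$ and $f_j$. By the Paley-Wiener-Schwartz theorem $f_j$ grows polynomially, so \eqref{eq:inf} applies with some $b\ge a$. We have $w_jg_{j,l}\in\Lp$, and $\nm{\chi_Q}{\Lp}$ is bounded below for $Q\in\D_{j+l}$. Together with \eqref{eq:W1} this gives $g_{j,l}(y)\lesssim(1+|y|)^\alpha$. By \eqref{eq:inf}, $|f_j(x)|\lesssim(1+|x|)^\alpha$, and so $\M_{j,a}f_j$ is finite.

We may therefore use \eqref{eq:inf} with $b=a$ and $l=l(a,n)$, which gives
\[
w_j\M_{j,a}f_j\lesssim\M_{j,a-\alpha}(w_jg_{j,l}).
\]
Since $w_j\sim E_jw_j$, Corollary \ref{cor:step} finishes the proof.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:main}]
For any two resolutions we have $\widetilde\varphi_j=\widetilde\varphi_j\sum_{|i-j|\le1}\varphi_i$. Thus, for every $a>0$,
\begin{equation}\label{eq:change}
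w_j|\widetilde\Delta_jf|\lesssim\sum_{|i-j|\le1}w_i\M_{i,a}\Delta_if .
\end{equation}
As $q^->0$, the space $\Lpq$ is quasi-normed. Apply Theorem \ref{thm:peetre}, and then interchange the two resolutions.
\end{proof}

\subsection{Necessity}\label{sec:nec}

All our counterexamples use the same two resolutions. Let $U$ be the open ball with centre $\frac32e_1$ and radius $\frac14$. Choose $\varphi_0$ equal to $1$ on $U$, and $\widetilde\varphi_0$ non-constant on $U$. The functions $1$ and $\widetilde\varphi_0$ are linearly independent on $U$. Hence there is $\psi$ with $\widehat\psi\in C_c^\infty(U)$ such that
\[
\psi(0)=0,\qquad\theta(0)=1,\qquad\text{where }\theta=(\widetilde\varphi_0\widehat\psi)^\vee .
\]
For $j\ge1$ and $g=\psi(2^j(\cdot-x_0))$, the only non-zero blocks are
\begin{equation}\label{eq:blocks}
\Delta_jg=g,\qquad\widetilde\Delta_jg=\theta(2^j(\cdot-x_0)),\qquad\widetilde\Delta_{j+1}g=(\psi-\theta)(2^j(\cdot-x_0)).
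\end{equation}

We also need two norm estimates. Put $d_J(x)=1+2^J|x-x_0|$ for $J\in\nat_0$. By \eqref{eq:W1} with $n/p$ in place of $s$, there is $m_0$ such that, uniformly in $x_0$ and $J$,
\begin{equation}\label{eq:scale0}
2^{Jn/p(x_0)}d_J(x)^{-m_0}\lesssim\big(2^{Jn}d_J(x)^{-n-1}\big)^{1/p(x)} .
\end{equation}
Let $Z$ be a subset of $B(x_0,2^{-J})$ of at least half its measure. Then, for the same reason, $2^{Jn/p(x_0)}\sim|Z|^{-1/p(x)}$ on $Z$. Integrating the $p(x)$-th powers of the right-hand sides, we obtain
\begin{equation}\label{eq:scale}
\nm{d_J^{-m_0}}{\Lp}\lesssim2^{-Jn/p(x_0)}\lesssim\nm{\chi_Z}{\Lp}.
\end{equation}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:main}]
Suppose that \eqref{eq:comp} fails, and let $\Lambda>1$. We claim that there are $N\in\nat$ and a set $S$ of positive measure with
\begin{equation}\label{eq:S}
N\le1+p(x)\quad\text{and}\quad(2N)^{u(x)}\ge\Lambda\qquad\text{for }x\in S .
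\end{equation}
If $q^-=0$, we take $N=1$. If $q^->0$, we consider the points with $(2+p(x))^{u(x)}>\Lambda^2$. At such a point \eqref{eq:S} holds with $N=1+\lfloor p(x)\rfloor$ if $p(x)<\infty$, and with every large $N$ otherwise. So one value of $N$ works on a set of positive measure.

Let $x_0\in S$ be a density point of $S$, and put
\[
f=\sum_{i=1}^N\frac{\psi(2^{j_i}(\cdot-x_0))}{w_{j_i}(x_0)},\qquad j_i=J+2i .
\]
The constants below do not depend on $\Lambda$, $N$, $x_0$ or $J$. By \eqref{eq:W1}, \eqref{eq:blocks} and $\psi(0)=0$,
\[
w_{j_i}(x)|\Delta_{j_i}f(x)|\lesssim\frac{2^{j_i}|x-x_0|}{(1+2^{j_i}|x-x_0|)^2}\,d_J(x)^{-m_0},
\]
and all other $\Delta_jf$ vanish. If $q^->0$, the fractions have uniformly bounded $\ell_{q^-}$-quasi-norm. If $q^-=0$, there is only one of them. In both cases \eqref{eq:scale} gives
\[
\nm{(w_j\Delta_jf)}{\Lpq}\lesssim2^{-Jn/p(x_0)} .
\]

Fix $k_0$ such that $|\theta|\ge\frac12$ and $|\psi-\theta|\ge\frac12$ on $B(0,2^{-k_0})$. On $B(x_0,2^{-J-2N-k_0})$, at least $2N$ of the functions $w_j|\widetilde\Delta_jf|$ are $\gtrsim1$. For large $J$, the set $S$ fills at least half of this ball. By \eqref{eq:scale} and \eqref{eq:S},
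\[
\nm{(w_j\widetilde\Delta_jf)}{\Lpq}\gtrsim\Lambda\,2^{-(J+2N+k_0)n/p(x_0)}\gtrsim\Lambda\,2^{-Jn/p(x_0)},
\]
because $N/p(x_0)\le1+1/p^-$. As $\Lambda$ is arbitrary, the two expressions are not equivalent.
\end{proof}

\subsection{Sequence spaces and embeddings}

Let $\fs$ be the space of sequences $\lambda=(\lambda_Q)_{Q\in\D}$ with finite quasi-norm
\[
\nm{\lambda}{\fs}=\Big\|\Big(w_j\sum_{Q\in\D_j}|\lambda_Q|\chi_Q\Big)_j\ \Big|\ \Lpq\Big\| .
\]
Let $\Phi_0,\Psi_0,\Phi,\Psi$ be Schwartz functions. Assume that the Fourier transforms of the first two are supported in $\{|\xi|\le2\}$, and those of the last two in $\{\frac12\le|\xi|\le2\}$. Put $\Phi_j=2^{jn}\Phi(2^j\cdot)$ and $\Psi_j=2^{jn}\Psi(2^j\cdot)$ for $j\ge1$, and assume that $f=\sum_j\Psi_j*\Phi_j*f$ for all $f\in\mathcal S'(\rn)$. The $\varphi$-transform identity of \cite{FJ} then states that, in $\mathcal S'(\rn)$,
\begin{equation}\label{eq:phi}
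f=\sum_{j=0}^\infty\sum_{Q\in\D_j}|Q|\,\lambda_Q(f)\,\Psi_j(\cdot-c_Q),\qquad\lambda_Q(f)=\Phi_j*f(c_Q).
\end{equation}
The two basic results of the Frazier-Jawerth theory extend to all compatible pairs.

\begin{theorem}\label{thm:seq}
Let $(p,q)$ be compatible, $s\in\Cloc$ and $\sigma=n/\min(1,p^-,q^-)$.
\begin{itemize}
\item[\upshape(i)] We have $\nm{f}{\F(\rn)}\sim\nm{\lambda(f)}{\fs}$ for $f\in\mathcal S'(\rn)$.
\item[\upshape(ii)] Let $K>\alpha_2$, $N>\sigma-\alpha_1$ and $L>\sigma+\alpha$. A matrix $(t_{QP})$ is bounded on $\fs$ if, for $Q\in\D_j$ and $P\in\D_i$,
\[
|t_{QP}|\lesssim2^{-K(j-i)_+-N(i-j)_+}\big(1+2^{\min(i,j)}|c_Q-c_P|\big)^{-L}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $g_j=\sum_{Q\in\D_j}|\lambda_Q(f)|\chi_Q$. The support conditions and \eqref{eq:phi} give, for every $a>0$,
\[
g_j\lesssim\sum_{|i-j|\le1}\M_{i,a}\Delta_if,\qquad|\Delta_jf|\lesssim\sum_{|i-j|\le1}\M_{i,a}g_i .
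\]
Multiply by $w_j$, use \eqref{eq:W1} and \eqref{eq:W2}, and apply Theorem \ref{thm:peetre} and Corollary \ref{cor:step}.

(ii) Choose $r<\min(1,p^-,q^-)$ with $m=(L-\alpha)r>n$ and $N+\alpha_1>n/r$. Put $g_i=\sum_{P\in\D_i}w_i(c_P)|\lambda_P|\chi_P$ and $k=\min(i,j)$. By \eqref{eq:W1} and \eqref{eq:W2},
\[
w_j(x)\lesssim2^{\alpha_2(j-i)_+-\alpha_1(i-j)_+}(1+2^k|x-c_P|)^\alpha w_i(c_P).
\]
Moreover, $\sum_{P\in\D_i}g_i(c_P)^r(1+2^k|x-c_P|)^{-m}\sim2^{(i-k)n}\eta_{k,m}*g_i^r(x)$. Since $r<1$, there is $\varepsilon>0$ such that, for $x\in Q\in\D_j$,
\[
\Big(w_j(x)\sum_{P\in\D}|t_{QP}\lambda_P|\Big)^r\lesssim\sum_{i=0}^\infty2^{-\varepsilon|i-j|}\,\eta_{\min(i,j),m}*g_i^r(x).
\]
For each fixed value of $i-j$, apply Theorem \ref{thm:step} to the pair $(p/r,q/r)$ with $l=(i-j)_+$. The resulting bounds are summable.
\end{proof}

The next result shows that irregularities of $q$ are not averaged out in the definition of the spaces.

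\begin{theorem}\label{thm:distinct}
Let $(p,q_0)$ and $(p,q_1)$ be compatible and $s\in\Cloc$. Then
$F^{s(\cdot)}_{\p,q_0(\cdot)}(\rn)\hookrightarrow F^{s(\cdot)}_{\p,q_1(\cdot)}(\rn)$ if and only if $q_0\le q_1$ almost everywhere.
\end{theorem}

\begin{proof}
Sufficiency is clear. If the condition fails, there are $0\le\beta_0<\beta_1$ such that $S=\{1/q_0\le\beta_0,\ 1/q_1\ge\beta_1\}$ has positive measure. By compatibility, $S$ has a density point $x_0$ with $p(x_0)<\infty$. Choose a Schwartz function $\zeta$ with $\supp\widehat\zeta\subset B(0,\frac14)$ and $|\zeta|\ge1$ on $B(0,1)$. For $J\ge N$ put
\[
f(x)=\zeta(2^J(x-x_0))\sum_{j=J+1}^{J+N}2^{-js(x_0)}\exp(3\mathrm i\,2^{j-1}x_1).
\]
With $\varphi_0$ as in Section \ref{sec:nec}, the $j$-th summand is $\Delta_jf$. As $j\le2J$, we have $2^{j|s(x)-s(x_0)|}\lesssim d_J(x)^{2\alpha}$. For large $J$, \eqref{eq:scale} therefore gives
\begin{align*}
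\nm{f}{F^{s(\cdot)}_{\p,q_1(\cdot)}}&\gtrsim N^{\beta_1}2^{-Jn/p(x_0)},\\
\nm{f}{F^{s(\cdot)}_{\p,q_0(\cdot)}}&\lesssim N^{\beta_0}2^{-Jn/p(x_0)}+N^{1/q_0^-}\nm{d_J^{-m_0-1}\chi_{\rn\setminus S}}{\Lp}.
\end{align*}
The last norm is $o(2^{-Jn/p(x_0)})$ as $J\to\infty$. Indeed, fix a ball around $x_0$ on which $p$ is bounded. Inside this ball we use \eqref{eq:scale0} and $\int_{\rn\setminus S}2^{Jn}d_J^{-n-1}dx\to0$. Outside it, $d_J^{-1}\to0$ uniformly. The embedding would thus imply $N^{\beta_1}\lesssim N^{\beta_0}$ for all $N$, which is false.
\end{proof}

The embeddings of \cite{GKV} now extend to every measurable $q$ with $q^->0$.

\begin{corollary}
Let $p_0,p_1\in\Plog$ and $s_0,s_1\in\Cloc$ satisfy $\inf(s_0-s_1)>0$ and $s_0-n/p_0=s_1-n/p_1$. Let $q$ be measurable with $q^->0$. Then
\begin{align*}
F^{s_0(\cdot)}_{p_0(\cdot),\q}(\rn)&\hookrightarrow B^{s_1(\cdot)}_{p_1(\cdot),p_0(\cdot)}(\rn)&&\text{if }p_0^+<\infty,\\
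B^{s_0(\cdot)}_{p_0(\cdot),p_1(\cdot)}(\rn)&\hookrightarrow F^{s_1(\cdot)}_{p_1(\cdot),\q}(\rn)&&\text{if }p_1^+<\infty .
\end{align*}
\end{corollary}

\begin{proof}
By \cite[Corollary 4.4]{GKV}, the second embedding holds with the constant $\min(1,q^-)$ in place of $q$. Hence it holds for $q$. For the first embedding, \cite[Theorem 4.1]{GKV} with $q=\infty$ states that
\[
\nm{(2^{js_1(\cdot)}g_j)}{\ell_{p_0(\cdot)}(L_{p_1(\cdot)})}\lesssim\nm{\sup\nolimits_j2^{js_0(\cdot)}g_j}{L_{p_0(\cdot)}}
\]
if $g_j\ge0$ is constant on the cubes of side $2^{-j}$ centred at the points of $2^{-j}\mathbb Z^n$. On each such cube let $g_j$ be the supremum of $|\Delta_jf|$. Then $|\Delta_jf|\le g_j\lesssim\M_{j,a}\Delta_jf$, and Theorem \ref{thm:peetre} applies.
\end{proof}

\section{The convolution inequality}\label{sec:conv}

For arbitrary functions $f_j$, in contrast to Theorem \ref{thm:step}, the inequality \eqref{eq:DHR} does restrict the oscillation of $q$.

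\begin{theorem}\label{thm:carl}
Let $q$ be measurable with $1<q^-\le q^+<\infty$, and let $m>n$. The following are equivalent.
\begin{itemize}
\item[\upshape(a)] \eqref{eq:DHR} holds for every constant $p\in(1,\infty)$.
\item[\upshape(b)] \eqref{eq:DHR} holds for every $p\in\Plog$ with $1<p^-\le p^+<\infty$.
\item[\upshape(c)] For every $L>0$ there is a Carleson sequence $(\delta_Q)_{Q\in\D}$ with values in $(0,1]$ such that
\[
\sup_{Q\in\D}\frac1{|Q|^2}\int_Q\int_Q\delta_Q^{-L|u(x)-u(y)|}\,dx\,dy<\infty .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $f\ge0$ we have $E_jf\lesssim\eta_{j,m}*f\sim\eta_{j,m}*E_jf$. By Theorem \ref{thm:step}, \eqref{eq:DHR} is therefore equivalent to
\begin{equation}\label{eq:stein}
\nm{(E_jf_j)}{\Lpq}\lesssim\nm{(f_j)}{\Lpq}.
\end{equation}
By duality in $\ell_{q(x)}$ and in $\Lp$, this is equivalent to
\begin{equation}\label{eq:bil}
\sum_j\sum_{Q\in\D_j}|Q|\av{f_j}_Q\av{g_j}_Q\lesssim\nm{F}{\Lp}\nm{G}{L_{p'(\cdot)}}
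\end{equation}
for $f_j,g_j\ge0$, where $F=\nm{(f_j)}{\ell_\q}$ and $G=\nm{(g_j)}{\ell_{q'(\cdot)}}$. In particular, (a) holds for $q$ if and only if it holds for $q'$. Clearly (b) implies (a).

\emph{Step 1: (c) implies (b).} Fix $1<r<\min(p^-,(p')^-,q^-,(q')^-)$, and take $(\delta_Q)$ from (c) with $L=r'$. Write $f_j=Fa_j^u$ and $g_j=Gb_j^{1-u}$, where $\sum_ja_j\le1$ and $\sum_jb_j\le1$. For $Q\in\D_j$ put
\begin{gather*}
\mu_Q=\max_{P\supset Q}\av{F^r}_P^{1/r},\qquad\nu_Q=\max_{P\supset Q}\av{G^r}_P^{1/r},\\
t_Q=\max\big(\delta_Q,\ \mu_Q^{-r}\av{F^ra_j}_Q,\ \nu_Q^{-r}\av{G^rb_j}_Q\big)\le1 .
\end{gather*}
Cubes with $\mu_Q\nu_Q=0$ do not contribute and are discarded. Since $\mu_P\ge\mu_Q$ for $P\subset Q$,
\[
\sum_i\sum_{P\in\D_i,\,P\subset Q}\mu_P^{-r}\int_PF^ra_i\,dx\le\mu_Q^{-r}\int_QF^r dx\le|Q|.
\]
The same holds for $G$, so $(t_Q)$ is a Carleson sequence with constant independent of the functions.

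H\"older's inequality and the estimate $y^{ru}\le1+y$ give
\[
\av{f_j}_Q\le\av{F^r(a_j/t_Q)^{ru}}_Q^{1/r}\av{t_Q^{r'u}}_Q^{1/r'}\le2\mu_Q\av{t_Q^{r'u}}_Q^{1/r'}.
\]
In the same way, $\av{g_j}_Q\le2\nu_Qt_Q\av{t_Q^{-r'u}}_Q^{1/r'}$. As $\delta_Q\le t_Q\le1$, condition (c) yields $\av{f_j}_Q\av{g_j}_Q\lesssim t_Q\mu_Q\nu_Q$. By \eqref{eq:carl}, the left-hand side of \eqref{eq:bil} is
\[
\lesssim\int_\rn(\M F^r)^{1/r}(\M G^r)^{1/r}dx\lesssim\nm{F}{\Lp}\nm{G}{L_{p'(\cdot)}}.
\]

\emph{Step 2: a consequence of (a).} For $0<\beta_0<\beta_1\le1$ and $\gamma>0$, let $\mathcal B(\beta_0,\beta_1,\gamma)$ consist of the cubes $Q\in\D$ with
\[
|Q\cap\{u\le\beta_0\}|\ge|Q|/2,\qquad\gamma|Q|<|Q\cap\{u\ge\beta_1\}|\le2\gamma|Q| .
\]
We claim that, for every integer $p\ge q^+$, the Carleson constant of this family is at most
\begin{equation}\label{eq:N}
(C_p\gamma^{-1/p})^{1/(\beta_1-\beta_0)} .
\end{equation}
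Take a non-empty finite subfamily. Its Carleson constant $N$ is attained at one of its members $Q_0$. Let $\mathcal B_0$ consist of its members contained in $Q_0$, and put
\[
H=\sum_{Q\in\mathcal B_0}\chi_Q,\qquad f_j=\sum_{Q\in\mathcal B_0\cap\D_j}\chi_{Q\cap\{u\le\beta_0\}},\qquad S=Q_0\cap\{u\ge\beta_1\}.
\]
Then $F\le H^{\beta_0}$, while $\nm{(E_jf_j)}{\ell_\q}\ge H^{\beta_1}/2$ on $S$. Also $\int_SH\ge\gamma N|Q_0|\ge N|S|/2$, and $\beta_1p\ge1$ because $\beta_1>\beta_0\ge1/q^+$. Jensen's inequality, \eqref{eq:stein} and \eqref{eq:carl} give, with constants depending on $p$,
\[
\gamma|Q_0|(N/2)^{\beta_1p}\le\int_SH^{\beta_1p}dx\lesssim\int_{Q_0}H^{\beta_0p}dx\le p!\,N^{\beta_0p}|Q_0|.
\]
This proves \eqref{eq:N}.

\emph{Step 3: (a) implies (c).} We may assume that $L\in\nat$. Fix an integer $p\ge\max(q^+,16L)$, and then an integer $i_0\ge2$ with $C_p^{1/(i_0-1)}\le2^{1/4}$. Let $\bar u_Q$ be a median of $u$ on $Q$. For $k\in\nat$, call $Q$ \emph{$k$-bad} if
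\[
|Q\cap\{u\ge\bar u_Q+i/k\}|>2^{-2Li}|Q|\qquad\text{for some integer }i\ge i_0 .
\]
In this case $i<k$, and $Q\in\mathcal B(\beta_0,\beta_1,2^{-\nu})$ with
\[
\beta_0=\lceil k\bar u_Q\rceil/k,\qquad\beta_1=\beta_0+(i-1)/k
\]
and some integer $1\le\nu\le2Li$. At most $2Lk^3$ such families occur. By \eqref{eq:N}, each has Carleson constant at most $(C_p2^{2Li/p})^{k/(i-1)}\le2^{k/2}$. Hence the $k$-bad cubes have Carleson constant at most $2Lk^32^{k/2}$.

For $Q\in\D_j$, let $k_Q$ be the largest $k\le j+1$ for which $Q$ is not $k$-bad. It exists because no cube is $1$-bad. Either $k_Q=j+1$, or $Q$ is $(k_Q+1)$-bad. Since $\sum_kk^32^{-k/2}<\infty$, the numbers $\delta_Q=2^{-k_Q}$ form a Carleson sequence. As $Q$ is not $k_Q$-bad,
\[
\av{\delta_Q^{-L(u-\bar u_Q)_+}}_Q\le2^{Li_0}+\sum_{i\ge i_0}2^{L(i+1)-2Li}\lesssim1 .
\]
The same argument for $q'$ gives a Carleson sequence that controls $(\bar u_Q-u)_+$. The maximum of the two sequences satisfies $\av{\delta_Q^{-L|u-\bar u_Q|}}_Q\lesssim1$, and (c) follows from the triangle inequality.
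\end{proof}

\begin{remark}\label{rem:loglog}
Condition (c) holds with $\delta_Q=(j+2)^{-2}$, $Q\in\D_j$, if
\begin{equation}\label{eq:loglog}
|u(x)-u(y)|\lesssim\frac1{\log\log(e^e+1/|x-y|)},\qquad x\ne y.
\end{equation}
No decay at infinity is required. One may also allow jumps across finitely many hyperplanes, by putting $\delta_Q=1$ for the cubes that meet them.
\end{remark}

\section{Besov spaces and the optimal modulus of continuity}\label{sec:B}

Part (i) of the next theorem follows the argument of Almeida and H\"ast\"o \cite[Lemma 4.7]{AH}, with the summable sequence $2^{-j}$ replaced by $(j+2)^{-2}$. Part (ii) shows that the resulting modulus cannot be improved.

\begin{theorem}\label{thm:besov}
\begin{itemize}
\item[\upshape(i)] Let $p\in\Plog$ and $s\in\Cloc$, and let $u=1/q$ satisfy \eqref{eq:loglog}. Then $\B(\rn)$ is independent of the resolution of unity.
\item[\upshape(ii)] Let $\omega$ be continuous, concave and non-decreasing on $[0,\infty)$, with $\omega(0)=0$ and
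\[
\limsup_{t\to0}\,\omega(t)\log\log(1/t)=\infty.
\]
Let $0<p\le\infty$ and $s\in\mathbb R$ be constant. There is an exponent $2\le q\le4$ with $|u(x)-u(y)|\le\omega(|x-y|)$ for which $B^s_{p,\q}(\rn)$ depends on the resolution of unity. There is also such an exponent for which \eqref{eq:DHR} fails.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $\nm{(w_j\Delta_jf)}{\ell_\q(\Lp)}<1$. Then there are $\lambda_j\ge(j+2)^{-2}$ with $\sum_j\lambda_j\le2$ and $\nm{\lambda_j^{-u}w_j\Delta_jf}{\Lp}\le1$. Put $\mu_j=\sum_{|i-j|\le1}\lambda_i$. We have
\[
\mu_j^{-u(x)}\lesssim\mu_j^{-u(y)}(1+2^j|x-y|).
\]
For $|x-y|\le2^{-j/2}$ this follows from \eqref{eq:loglog}. Otherwise it follows from $(j+2)^{2/q^-}\lesssim2^{j/2}$.

Thus, for $|i-j|\le1$, Theorem \ref{thm:peetre} applies to the single function $\Delta_if$, the weight $\mu_j^{-u}w_i$ and the compatible pair $(p,\infty)$. By \eqref{eq:change} we obtain $\nm{\mu_j^{-u}w_j\widetilde\Delta_jf}{\Lp}\lesssim1$. Since $\sum_j\mu_j\le6$ and $u$ is bounded, it follows that $\nm{(w_j\widetilde\Delta_jf)}{\ell_\q(\Lp)}\lesssim1$.

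(ii) Let $\tau(x)=\min(1,(2-|x|)_+)$. By concavity, a bump $\varepsilon\tau((\cdot-x_0)/r)$ has modulus of continuity at most $\omega$ if $\varepsilon\le\omega(r)$. The same is true of a bounded supremum of such bumps. By the assumption on $\omega$, for $\nu\ge2$ we can choose integers $N_\nu\ge\nu+4$ with $N_{\nu+1}>2N_\nu$, and numbers $\varepsilon_\nu$, such that
\[
N_\nu^{\varepsilon_\nu}=\nu^{1+n/p},\qquad\varepsilon_\nu\le\min\big(\tfrac14,\omega(2^{-5N_\nu})\big).
\]

\emph{The Besov space.} Let $I_\nu$ consist of the $N_\nu$ even integers in $(2N_\nu,4N_\nu]$. Put $x_j=e_1/j$ and
\[
u=\frac14+\sup_\nu\sup_{j\in I_\nu}\varepsilon_\nu\tau(\nu2^j(\cdot-x_j)),\qquad f_\nu=\sum_{j\in I_\nu}2^{j(n/p-s)}\psi(2^j(\cdot-x_j)),
\]
with $\psi$ and the two resolutions from Section \ref{sec:nec}. Write $N=N_\nu$ and let $j\in I_\nu$. On $B(x_j,j^{-2}/2)$ all bumps except the $j$-th vanish. We split $\rn$ into the support of this bump, the rest of that ball, and the complement of the ball. By \eqref{eq:blocks}, $\psi(0)=0$ and the rapid decay of $\psi$,
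\[
\nm{N^u2^{js}\Delta_jf_\nu}{L_p}\lesssim N^{1/4+\varepsilon_\nu}\nu^{-1-n/p}+N^{1/4}+N^{1/2}2^{-j}\lesssim N^{1/4}.
\]
Taking $\lambda=1/N$ for each of the $N$ non-zero blocks, we get
\[
\nm{(2^{js}\Delta_jf_\nu)}{\ell_\q(L_p)}\lesssim N^{1/4}.
\]
On the other hand, $\theta(0)=1$. For large $\nu$, integration over $B(x_j,2^{-j}/\nu)$ gives
\[
\nm{N^u2^{js}\widetilde\Delta_jf_\nu}{L_p}\ge cN^{1/4+\varepsilon_\nu}\nu^{-n/p}=c\nu N^{1/4}.
\]
Let $\mu=c\nu N^{1/4}/2$. Since $u\le\frac12$, we have $\nm{\lambda^{-u}2^{js}\widetilde\Delta_jf_\nu/\mu}{L_p}\ge\sqrt2$ for all $\lambda\le2/N$ and $j\in I_\nu$. Therefore
\[
\nm{(2^{js}\widetilde\Delta_jf_\nu)}{\ell_\q(L_p)}\ge c\nu N^{1/4}/2,
\]
and the two quasi-norms are not equivalent.

\emph{The convolution inequality.} Take distinct cubes $Q_\nu\in\D_0$ and put
\[
u=\frac14+\sup_\nu\ \sup_{P\in\D_{N_\nu},\,P\subset Q_\nu}\varepsilon_\nu\tau\big(2^{N_\nu+3}(\cdot-c_P)\big).
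\]
The sets $\{u=\frac14\}$ and $\{u=\frac14+\varepsilon_\nu\}$ each fill a fixed positive proportion of every such $P$. Let $f_j=\chi_{Q_\nu\cap\{u=1/4\}}$ for $j<N_\nu$, and $f_j=0$ otherwise. Then $\eta_{j,m}*f_j\gtrsim1$ on $Q_\nu$ for $j<N_\nu$. The left-hand side of \eqref{eq:DHR} is $\gtrsim N_\nu^{1/4+\varepsilon_\nu}$, whereas the right-hand side is $\lesssim N_\nu^{1/4}$.
\end{proof}

\section{2-microlocal spaces}

The 2-microlocal spaces $F^{\boldsymbol w}_{\p,\q}(\rn)$ and $B^{\boldsymbol w}_{\p,\q}(\rn)$ of \cite{Kem,KV,AC} arise when Definition \ref{def:spaces} is used with an arbitrary sequence $\boldsymbol w=(w_j)$ of positive measurable weights satisfying \eqref{eq:W1} and \eqref{eq:W2}.

\begin{theorem}
Let $\boldsymbol w$ be such a sequence, let $p\in\Plog$, and let $q:\rn\to(0,\infty]$ be measurable. Then $F^{\boldsymbol w}_{\p,\q}(\rn)$ is independent of the resolution of unity if and only if \eqref{eq:comp} holds, and in this case Theorem \ref{thm:seq} remains valid. The space $B^{\boldsymbol w}_{\p,\q}(\rn)$ is independent of the resolution of unity if \eqref{eq:loglog} holds.
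\end{theorem}

Indeed, the proofs of Theorems \ref{thm:main}, \ref{thm:seq} and \ref{thm:besov}(i) use no property of the weights other than \eqref{eq:W1} and \eqref{eq:W2}.

\section{Open problems}

\begin{enumerate}
\item Theorem \ref{thm:besov} gives the optimal modulus of continuity for Besov spaces. Find a necessary and sufficient condition among all measurable $q$.
\item Theorem \ref{thm:carl} concerns all $p$ at once. Characterize \eqref{eq:DHR} for a single $p$, and in the cases $q^-=1$ and $q^+=\infty$.
\item We have kept the log-H\"older conditions on $1/p$ and $s$. Which measurable $p$ and $s$ give spaces that are independent of the resolution of unity?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Fre} D. Freedman, Another note on the Borel-Cantelli lemma and the strong law, with the Poisson approximation as a by-product, \emph{Ann. Probab.} 1 (1973), 910--925.
\end{thebibliography}

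\end{document}
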